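\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\XCE}{\mathcal{X}^{\mathrm{CE}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\title{One Linear Program Is Enough:\\ The Stability Oracle for Compact Games with Multiple Leaders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the computation of \emph{correlated commitments} in games with several leaders. Castiglioni, Marchesi, and Gatti reduced this task to a \emph{stability oracle}, and proved that the oracle runs in polynomial time in anonymous games, symmetric games, and graphical and polymatrix games of bounded treewidth. Their proof applies the ellipsoid method to an exponentially large dual program, and it imports the separation algorithms from earlier work. We give a short, direct proof of the same theorem. In all four classes, the oracle is one explicit linear program over marginal distributions attached to the nodes of a tree. A greedy procedure turns its solution into a correlated distribution with small support. No duality or separation algorithm is involved.
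\end{abstract}

\section{Introduction}

In a Stackelberg game, some players can bind themselves to a course of action before the others move. \citet{CK11} showed that a single leader can efficiently find the best \emph{correlated} strategy to commit to in a normal-form game. \citet{CMG19} extended the model to many leaders, each of whom may leave the agreement and become a follower. They called the resulting solutions \emph{Stackelberg correlated equilibria} (SCEs), and computed them with a \emph{stability oracle}. This oracle optimizes over the distributions that are incentive compatible for the followers and give prescribed minimum utilities to the leaders.

Their main final result (Theorem~8 of the extended version) implements the oracle in polynomial time for four classes of compact games. Its proof is a chain of reductions. A linear program (LP) with one variable per strategy profile is dualized, the dual is solved by the ellipsoid method, and a primal solution is recovered from the cuts. The separation step is reduced to the weighted deviation-adjusted social welfare problem of \citet{JL11}. These authors solve that problem directly for polymatrix games on trees. For the other classes, they reduce it to a further separation problem, which \citet{PR08} solve class by class.

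A different line of research works with marginal distributions. \citet{KKLO03} compute correlated equilibria of tree graphical games by an LP over local marginals, and \citet{KXL11} develop this approach for graphical and polymatrix games. \citet{ZNX21} combine marginals conditioned on action counts with flow decomposition, for signaling in singleton congestion games. \citet{ZS22} solve team games using a tree decomposition with a list of feasible tuples at each node. The fact underlying the tree-based methods, that consistent marginals on a junction tree come from a joint distribution, is classical \citep{V62,WJ08}; \citet{KK15} give a version for constraint satisfaction. These works do not treat the stability oracle.

\subsubsection*{Original Contributions}

We prove the theorem of \citet{CMG19} in full by the method of marginals. The method itself belongs to the works above. Our contribution is to observe that one formulation of it handles the oracle in all four classes. In particular, anonymous games need no separate algorithm: although all players interact, the game decomposes along a \emph{path} once running action counts are added to the profile.

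The proof consists of a greedy lemma (Section~\ref{sec:trees}), followed by one LP and the choice of a tree for each class (Section~\ref{sec:oracle}). It replaces the whole chain of reductions, including the algorithms imported from \citet{JL11} and \citet{PR08}. It takes only two standard tools for granted: polynomial-time linear programming and the computation of tree decompositions. For completeness, Section~\ref{sec:sce} derives the consequences for SCEs.

\section{Preliminaries}

This section fixes the notation, the game representations, and the problem to be solved.

\subsection{Finite Games and Their Representations}

A game $G$ has players $N=\{1,\dots,n\}$, finite action sets $S_p$, and rational utilities $u_p$ on the set of profiles $S=\prod_p S_p$. Let $\X=\Delta(S)$. For a function $f$ on $S$ and $x\in\X$, we write $f(x)$ for the expectation of $f$ under $x$. For $p\in N$ and $a,b\in S_p$, let
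\[
g_{pab}(s)=\one[s_p=a]\;u_p(b,s_{-p}),\qquad\text{so that}\qquad u_p=\sum_{a\in S_p} g_{paa}.
\]
For $P\subseteq N$, the set $\XCE_P$ consists of the $x\in\X$ that satisfy the \emph{incentive constraints} $g_{paa}(x)\ge g_{pab}(x)$ for all $p\in P$ and $a,b\in S_p$. The members of $\XCE_N$ are the \emph{correlated equilibria} (CEs).

We denote by $m$ the size of the description of $G$. It lists the players, the actions, and the payoff tables of one of the following representations.
\begin{itemize}
\item In an \emph{anonymous} game, all players have the same action set $K$. The \emph{histogram} of a tuple of actions is the vector in $\mathbb{N}^K$ that counts the occurrences of each action. A table $U_p$ gives $u_p(s)$ as a function of $s_p$ and the histogram of $s_{-p}$. In a \emph{symmetric} game, a single table serves all the players.
\item In a \emph{polymatrix} game, the players are the vertices of a graph, and $u_p(s)=\sum_q U_{pq}(s_p,s_q)$, where $q$ ranges over the neighbors of $p$.
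\item In a \emph{graphical} game, the players are again the vertices of a graph. A table gives $u_p$ as a function of the actions of $N[p]$, the set formed by $p$ and her neighbors.
\end{itemize}
We place no bound on the number of actions or on the degrees of the graph.

A \emph{tree decomposition} of a graph is a tree $T$ with a vertex set $D_t$ at each node $t$, subject to two conditions. Every edge of the graph lies in some $D_t$, and, for every vertex $p$, the nodes $t$ with $p\in D_t$ form a nonempty subtree $T_p$. Its \emph{width} is $\max_t|D_t|-1$, and the \emph{treewidth} of the graph is the least possible width.

We use two published algorithms. First, for fixed $w$, a tree decomposition of width at most $w$ can be found in linear time whenever one exists \citep{B96}. Second, given a rational LP with a bounded feasible region, one can find an exact optimal solution, or detect infeasibility, in time polynomial in its bit size \citep{K84}.

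\subsection{The Stability Oracle}

Distributions in $\X$ are written as lists of profiles with their rational probabilities. The following problem is due to \citet{CMG19}.

\begin{definition}
A \emph{stability oracle} $\Or(G,c,L,\{x_p\}_{p\in L'})$ receives a game $G$, rational weights $c\in[-1,1]^n$, sets $L'\subseteq L\subseteq N$, and distributions $x_p\in\X$ for $p\in L'$. It returns an optimal solution to
\begin{equation}\label{eq:oracle}
\max\Big\{\sum_{p\in N}c_p\,u_p(x)\ :\ x\in\XCE_{N\setminus L},\quad u_p(x)\ge u_p(x_p)\ \text{ for all }p\in L'\Big\},
\end{equation}
or reports that there is no feasible solution.
\end{definition}

\section{Junction Trees of Games}\label{sec:trees}

Problem~\eqref{eq:oracle} depends on $x$ only through the expectations $g_{pab}(x)$. We look for a few small marginals of $x$ that determine these numbers.

Besides $s_1,\dots,s_n$, we allow a profile to carry \emph{auxiliary coordinates}, each of which is a function of $s$. We call the resulting vector an \emph{extended profile}, and write $s[B]$ for its restriction to a set $B$ of coordinates.

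\begin{definition}
A \emph{junction tree} of $G$ is a tree $T$ in which each node $t$ has a set $B_t$ of coordinates (its \emph{bag}) and an explicit list $A_t$ of tuples indexed by $B_t$, such that:
\begin{itemize}
\item[\textup{(J1)}] for each coordinate, the nodes whose bags contain it form a nonempty subtree;
\item[\textup{(J2)}] a vector is an extended profile if and only if its restriction to $B_t$ is in $A_t$ for every $t$;
\item[\textup{(J3)}] each $g_{pab}$ is given as a sum $g_{pab}(s)=\sum_t g^t_{pab}(s[B_t])$, with explicit tables $g^t_{pab}:A_t\to\mathbb{Q}$.
\end{itemize}
\end{definition}

A family $y=[y_t]$ of nonnegative weights $y_t:A_t\to\mathbb{R}$ is \emph{consistent} if, for each edge $tt'$ of $T$ and each tuple $\beta$ indexed by $B_t\cap B_{t'}$,
\begin{equation}\label{eq:cons}
\sum_{\alpha\in A_t\text{ extending }\beta}y_t(\alpha)\;=\sum_{\alpha\in A_{t'}\text{ extending }\beta}y_{t'}(\alpha).
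\end{equation}
At most $|A_t|+|A_{t'}|$ of the equations for an edge are nontrivial.

The \emph{marginals} of a distribution $x\in\X$, namely the laws of the tuples $s[B_t]$, are consistent. The converse is the classical junction tree property. We prove it in the way one decomposes a flow into paths \citep{FF62}, which also keeps the support small.

\begin{lemma}\label{lem:glue}
Given a junction tree and a consistent family of rational distributions $y_t\in\Delta(A_t)$, one can compute in polynomial time an $x\in\X$ that has marginals $y_t$ and is supported on at most $\sum_t|A_t|$ profiles.
\end{lemma}

\begin{proof}
We start from $x=0$ and move mass from $y$ to $x$, keeping $y$ nonnegative and consistent. Summing Eq.~\eqref{eq:cons} over $\beta$ shows that all the $y_t$ have the same total mass. While this mass is positive, we do the following.

Pick a tuple of positive weight at a root of $T$, and proceed towards the leaves. If $\alpha_t$ has been picked at $t$, then Eq.~\eqref{eq:cons} provides, at each child $t'$, a tuple $\alpha_{t'}$ of positive weight that agrees with $\alpha_t$ on $B_t\cap B_{t'}$. By (J1), all the picked tuples agree on their common coordinates. By (J2), they form an extended profile, so $\alpha_t=s[B_t]$ for some $s\in S$ and all $t$. Add $\varepsilon=\min_t y_t(\alpha_t)$ to $x(s)$, and subtract $\varepsilon$ from every $y_t(\alpha_t)$.

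The two sides of each equation in~\eqref{eq:cons} drop by the same amount, and at least one more weight becomes zero. Hence $y=0$ after at most $\sum_t|A_t|$ rounds, and the marginals of $x$ are then the initial $y_t$. All weights stay in $[0,1]$ and are integer multiples of $1/D$, where $D$ is a common denominator of the input. Thus their bit size stays polynomial.
\end{proof}

\section{Stability Oracle for Compact Games}\label{sec:oracle}

We now take the marginals as variables. Given a junction tree, define the linear forms
\[
\gamma_{pab}(y)=\sum_t\sum_{\alpha\in A_t}g^t_{pab}(\alpha)\,y_t(\alpha),
\qquad
v_p(y)=\sum_{a\in S_p}\gamma_{paa}(y),
\]
and consider the following LP, which has $\sum_t|A_t|$ variables:
\[
\mathfrak{M}\ :\ \left\{
\begin{aligned}
\max\quad&\sum_{p\in N}c_p\,v_p(y)\\
\text{s.t.}\quad&\gamma_{paa}(y)\ge\gamma_{pab}(y)&&\text{for } p\in N\setminus L,\ a,b\in S_p,\\
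&v_p(y)\ge u_p(x_p)&&\text{for } p\in L',\\
&y\text{ is consistent, and }y_t\in\Delta(A_t)&&\text{for all } t.
\end{aligned}\right.
\]
The constants $u_p(x_p)$ are computed by summing over the lists $x_p$.

\begin{lemma}\label{lem:lp}
Given a junction tree of $G$, the oracle $\Or$ can be evaluated in time polynomial in the sizes of the junction tree and of the query. The output is supported on at most $\sum_t|A_t|$ profiles.
\end{lemma}

\begin{proof}
If $y$ is the family of marginals of $x$, then $\gamma_{pab}(y)=g_{pab}(x)$ by (J3), and so $v_p(y)=u_p(x)$. Therefore $x$ is feasible for~\eqref{eq:oracle} exactly when $y$ is feasible for $\mathfrak{M}$, and the two objective values coincide. We solve $\mathfrak{M}$. If it is infeasible, so is~\eqref{eq:oracle}. Otherwise, Lemma~\ref{lem:glue} turns an optimal $y$ into an optimal $x$.
\end{proof}

It remains to exhibit the junction trees.

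\subsection{Anonymous and Symmetric Games}

We put the players in a line. Node $p$ records the action of player $p$, the histogram of the players on her left, and the histogram of those on her right.

\begin{lemma}\label{lem:anon}
For an anonymous or symmetric game, a junction tree with $n$ nodes and $|A_t|\le m^2$ can be built in polynomial time.
\end{lemma}

\begin{proof}
Let $H_j$ be the set of histograms of $j$ actions, and let $e_a$ be the unit vector of $a\in K$. The auxiliary coordinates are the histogram $h$ of $s$ and, for $0\le j\le n$, the histogram $h_j$ of $(s_1,\dots,s_j)$. Take the path with nodes $1,\dots,n$, with
\[
B_p=(s_p,\ h_{p-1},\ h_p,\ h),\qquad
A_p=\big\{(a,\ \ell,\ \ell+e_a,\ \ell+e_a+r)\ :\ a\in K,\ \ell\in H_{p-1},\ r\in H_{n-p}\big\}.
\]
Each coordinate occurs on an interval of the path, which is (J1). The restrictions of an extended profile belong to the lists. Conversely, the lists force $h_0=0$, $h_p=h_{p-1}+e_{s_p}$ for every $p$, and $h=h_n$. This gives (J2). For (J3), note that
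\[
g_{pab}(s)=\one[s_p=a]\;U_p(b,\ h_{p-1}+h-h_p)
\]
depends only on $B_p$.

Finally, padding with a fixed action embeds $H_j$ into $H_{n-1}$ for $j\le n-1$. A single payoff table has $|K|\,|H_{n-1}|\le m$ entries, so $|A_p|\le|K|\,|H_{n-1}|^2\le m^2$. The sets $H_j$ are listed successively by adding unit vectors.
\end{proof}

\subsection{Polymatrix and Graphical Games}

Here no auxiliary coordinates are needed. For graphical games, we enlarge the bags by neighborhoods, as \citet{DP06} do for pure Nash equilibria.

\begin{lemma}\label{lem:tw}
Fix $w$. For a polymatrix or graphical game of treewidth at most $w$, a junction tree with $|A_t|\le m^{w+1}$ can be built in polynomial time.
\end{lemma}

\begin{proof}
Compute a tree decomposition $(T,[D_t])$ of width at most $w$. In both cases we take $A_t=\prod_{q\in B_t}S_q$, so that (J2) is automatic.

For a polymatrix game, let $B_t=D_t$. Then (J1) holds and $|A_t|\le m^{w+1}$. For (J3), assign each term $\one[s_p=a]\,U_{pq}(b,s_q)$ of $g_{pab}$ to one bag containing both $p$ and $q$.

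For a graphical game, let $B_t=\bigcup_{p\in D_t}N[p]$. The nodes whose bags contain $q$ form the union of the subtrees $T_p$ with $q\in N[p]$. This union includes $T_q$, and each of these $T_p$ meets $T_q$, so (J1) holds. For (J3), assign $g_{pab}$ to one node of $T_p$. Lastly, $|A_t|$ is at most the product of the sizes of the payoff tables of the players in $D_t$, hence at most $m^{w+1}$.
\end{proof}

Lemmas~\ref{lem:lp}, \ref{lem:anon}, and~\ref{lem:tw} together prove the theorem of \citet{CMG19}, including its guarantee on the size of the output:

\begin{theorem}\label{thm:main}
The stability oracle $\Or$ can be evaluated exactly in polynomial time in anonymous games, in symmetric games, and in graphical and polymatrix games of bounded treewidth. The returned distribution has support of size polynomial in $m$.
\end{theorem}

\section{Computing SCEs}\label{sec:sce}

We recall the solution concepts that the oracle was designed for. Split $N$ into leaders $L$ and followers $F$. A sequence $\pi$ of distinct leaders records who has left the agreement, and in which order. Consider vectors $\bx=[x_\pi]$ with $x_\pi\in\XCE_{F\cup\pi}$ for every $\pi$. The entry $x_\pi$ is \emph{stable} if $u_p(x_\pi)\ge u_p(x_{\pi p})$ for all $p\in L\setminus\pi$. The vector $\bx$ is \emph{stable} if $x_\varnothing$ is, and \emph{perfectly stable} if all its entries are.

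An \emph{SCE} is a stable vector whose entry $x_\varnothing$ is Pareto optimal for the leaders among those of all stable vectors. An \emph{SCE with perfect agreement} (SCE-PA) is defined in the same way, with perfect stability in place of stability.

\begin{corollary}\label{cor:sce}
In the games of Theorem~\ref{thm:main}, one can compute in polynomial time an SCE-PA and, for any rational $\lambda\in[0,1]^L$, an SCE maximizing $\sum_{p\in L}\lambda_p u_p(x_\varnothing)$. Each is described by $O(|L|)$ distributions.
\end{corollary}

The idea, due to \citet[Theorems~3 and~4]{CMG19}, is to compute a punishment for each leader and then optimize subject to the resulting utility thresholds. The details are in Appendix~\ref{app:sce}.

\section{Discussion}

The four classes of Theorem~\ref{thm:main} are tractable for the same reason: each has a junction tree with short lists. Since Lemma~\ref{lem:glue} preserves every expectation $g_{pab}(x)$, the argument works for any linear objective and any linear constraints in these quantities. In particular, the signs of the weights $c_p$ play no role, and $L=\varnothing$ recovers the computation of optimal CEs in these classes.

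Our aim was a simpler proof, and we do not claim a better running time. The reduction of \citet{CMG19} to the weighted deviation-adjusted social welfare problem is not needed for Theorem~\ref{thm:main}. It remains useful for other representations, where that problem may be tractable although no small junction tree is known.

\appendix

\section{Omitted Proofs for Section~\ref{sec:sce}}\label{app:sce}

The constructions below are those of \citet{CMG19}. We add one tie-breaking query, because a maximizer of $f_\lambda=\sum_{p\in L}\lambda_pu_p$ need not be Pareto optimal when some $\lambda_p$ is zero.

\begin{proof}[Proof of Corollary~\ref{cor:sce}]
Every finite game has a CE \citep{A74}. Given distributions $z_p$ for $p\in L$, let
\[
Q=\{x\in\XCE_F\ :\ u_p(x)\ge u_p(z_p)\text{ for all }p\in L\}.
\]
Each optimization below is one query to $\Or$.

\emph{Optimal SCE.} Let $z$ be a CE, and let $z_p$ minimize $u_p$ over $\XCE_{F\cup\{p\}}$. Then $z\in Q$. Moreover, every stable vector has $x_\varnothing\in Q$, because $u_p(x_\varnothing)\ge u_p(x_{(p)})\ge u_p(z_p)$.

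Let $x'$ maximize $f_\lambda$ over $Q$. Let $x^*$ maximize $\sum_{p\in L}u_p$ over the $x\in\XCE_F$ with $u_p(x)\ge u_p(x')$ for all $p\in L$. Then $x^*$ lies in $Q$ and, since $\lambda\ge0$, it also maximizes $f_\lambda$ there. No member of $\XCE_F$ Pareto dominates $x^*$ for the leaders, since it would be a better answer to the last query. Set $x_\varnothing=x^*$, $x_{(p)}=z_p$, and $x_\pi=z$ for $|\pi|\ge2$. This vector is stable, so it is an optimal SCE.

We have used $|L|+3$ queries. If all $\lambda_p$ are positive, $x'$ is already Pareto optimal and $|L|+2$ queries suffice.

\emph{SCE-PA.} Now let $z_p$ minimize $u_p$ over the CEs, so that $Q$ again contains every CE. Let $x_\varnothing$ maximize $\sum_{p\in L}u_p$ over $Q$. A member of $\XCE_F$ that Pareto dominated $x_\varnothing$ would lie in $Q$ and have a larger sum, so there is none. For $\pi\ne\varnothing$, set $x_\pi=z_p$, where $p$ is the first element of $\pi$. These entries are CEs, and they are stable because $x_{\pi q}=x_\pi$. The entry $x_\varnothing$ is stable because it lies in $Q$. We thus obtain an SCE-PA with $|L|+1$ queries.

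In both cases the queries are made in at most three rounds, each using only the answers of earlier rounds. By Theorem~\ref{thm:main}, all bit sizes and the total running time are polynomial.
\end{proof}

\end{document}
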